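\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\des}{des}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\om}{\omega}

\title{Rational parking functions and Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that each rational Dyck path contributes a symmetric, Schur positive function to the rational Shuffle formula. After reversing the grading, this function is the Frobenius character of an explicit subquotient of a polynomial ring. The character is computed by Newton interpolation on a finite set of words.
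\end{abstract}

\maketitle

\section{Introduction}

Let $DH_n$ be the coinvariant ring for the diagonal action of $S_n$ on polynomials in two sets of $n$ variables. By a theorem of Haiman \cite{Haiman}, its bigraded Frobenius character is $\nabla e_n$. The Shuffle Conjecture of \cite{HHLRU}, now a theorem of Carlsson and Mellit \cite{CM}, writes this character as a sum over parking functions. For coprime $m$ and $n$ there is a rational version, proposed by Gorsky and Negu\c{t} \cite{GN} and proved by Mellit \cite{Mellit}. Its combinatorial side is
$$
\CF_{m/n}(q,t)=\sum_D q^{\area(D)}\CF(D;t),\qquad
\CF(D;t):=\sum_{f\in\PF_{m/n}(D)}t^{\dinv(f)}Q_{\ides(f)}(z).
$$
Here $D$ runs over the $m/n$--Dyck paths, $\PF_{m/n}(D)$ is the set of parking functions with path $D$, and $Q_S$ is Gessel's fundamental quasisymmetric function (see Section \ref{sec:def}).

Put $\delta=\frac{(m-1)(n-1)}{2}$, and let $\ch_t$ denote the graded Frobenius character. The first assertion below is the main theorem of Gorsky and Mazin \cite{GM}. We deduce it from the second.

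\begin{theorem}\label{thm:main}
Let $D$ be any $m/n$--Dyck path. Then $\CF(D;t)$ is symmetric, and its Schur coefficients lie in $\BZ_{\ge0}[t]$. More precisely, there are homogeneous $S_n$--stable ideals $I\subset I'$ of $\BC[y_1,\ldots,y_n]$ such that
$$
t^{\delta}\CF(D;t^{-1})=\ch_t(I'/I).
$$
\end{theorem}

\begin{corollary}
The function $\CF_{m/n}(q,t)$ is symmetric and Schur positive.
\end{corollary}

The positivity in Theorem \ref{thm:main} is originally due to Hikita \cite{Hikita}, who worked with the homology of affine Springer fibers. The proof in \cite{GM}, like that of the classical case in \cite{HHLRU}, passes through LLT polynomials \cite{LLT} to parabolic Kazhdan--Lusztig polynomials \cite{LT}, whose positivity is a geometric theorem \cite{KT}. Geometry also underlies the positivity of general LLT polynomials \cite{GH} and the representations attached to unicellular ones in \cite{Guay,MS}. A combinatorial proof by transformations of dual equivalence graphs is proposed in the preprint \cite{Assaf}.

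The closest earlier work is that of Jiang, Jing and Liu \cite{JJL}. They use linear algebra to obtain tableau formulas for the Schur coefficients of Macdonald and vertical-strip LLT polynomials, which is more than we prove. Their route, outlined in \cite[Sections 1.4--1.7]{JJL}, compares two degree filtrations on an orbit, matches upper and lower bounds for a mixed moment, refines the result by descent sets, and then embeds the given strips in a larger Macdonald diagram. They also report a Macdonald formula of Gu, Guo, Qiu and Zhang based on Hecke modules, which we know only from that report.

Our proof needs one grading and none of these stages. We identify $\PF_{m/n}(D)$ with an $S_n$--orbit of words, and adjoin all words on which a certain quadratic function is smaller. On the enlarged set Newton interpolation can be carried out without denominators, and the Newton polynomial of a parking function has degree $\delta-\dinv$. This gives symmetry and positivity at once. The argument consists of Lemma \ref{lem:words} and Section \ref{sec:main}, and the only representation theory in it is the Frobenius characteristic.

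Several ingredients are known. Graded modules were built from orbits of points by Garsia and Procesi \cite{GP}; for unions of orbits see \cite{FHR,Griffin}. Combining a triangular family with a divisibility property is standard in equivariant cohomology (see, e.g., \cite{KnT}), and our construction was suggested by the support filtrations of Bott--Samelson bimodules \cite{Soergel,Gobet}. The device in Lemma \ref{lem:newton} appears in \cite[Lemma 2.5 and (2.7)]{JJL}, and that paper also lets pairs of coordinates collide. Our jumping beads are a form of the jumps in \cite{GM}. McCammond, Thomas and Williams \cite{MTW} studied the same moves, with the same quadratic function, in order to invert the zeta map. Bracket matching is classical \cite{GK}. What appears to be new is the enlarged set of words, together with Lemma \ref{lem:divide}.

\section{Definitions and notations}\label{sec:def}

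We write $[n]=\{1,\ldots,n\}$. A subset $\Delta\subset\BZ$ is \emph{$m$--invariant} if $\Delta+m\subset\Delta$.

\subsection{Rational parking functions}

Let $m$ and $n$ be coprime positive integers. An \emph{$m/n$--Dyck path} is a Young diagram $D$ whose row lengths $\lambda_1\ge\ldots\ge\lambda_n\ge0$ satisfy $n\lambda_i\le m(n-i)$. In other words, $D$ uses only the $\delta$ boxes lying below the diagonal of a rectangle of height $n$ and width $m$. One sets $\area(D)=\delta-\sum\lambda_i$.

The set $\PF_{m/n}(D)$ consists of the functions $f:[n]\to\BZ_{\ge0}$ whose list of values is a rearrangement of $(\lambda_1,\ldots,\lambda_n)$. We record $f$ by labeling the rows bijectively by $[n]$, so that the row labeled $k$ has length $f(k)$. To make the labeling unique, we require row $i+1$ to have a smaller label than row $i$ whenever $\lambda_i=\lambda_{i+1}$.

\subsection{Affine permutations}

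The \emph{weight} of row $i$ is
$$
b_i=m(n-i)-n\lambda_i+1-\area(D).
$$
The weights represent each residue modulo $n$ once. Given $f\in\PF_{m/n}(D)$, let $a_k$ be the weight of the row labeled $k$, and define a bijection $\om:\BZ\to\BZ$ by $\om(a_k+rn)=k+rn$ for $r\in\BZ$. This is the affine permutation attached to $f$ in \cite{GMV,GM}.

\begin{definition}
One sets $\ides(f)=\{k\in[n-1]: a_k>a_{k+1}\}$ and
$$
\dinv(f)=\delta-\sharp\{(i,j)\in\BZ^2: 1\le i\le n,\ i<j<i+m,\ \om(i)>\om(j)\}.
$$
\end{definition}

\subsection{Beads and words}

Fix integers $p_1,\ldots,p_m$ with $p_i\equiv i\pmod m$, and place bead $i$ at the point $p_i$ of the number line. A word $w\in[m]^n$ prescribes $n$ steps: at step $k$, bead $w_k$ jumps $m$ units to the right. Two beads never occupy the same point. Let $a_k(w)$ be the point from which the $k$th jump starts, and let $J_k(w)\subset[m]$ be the set of beads standing strictly to the left of $a_k(w)$ at that moment. Put
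$$
d(w)=\sum_{k=1}^n\sharp J_k(w),\qquad \des(w)=\{k\in[n-1]:a_k(w)>a_{k+1}(w)\},
$$
and for $Y\subset[m]^n$ put
$$
G_Y=\sum_{w\in Y}t^{d(w)}Q_{\des(w)}(z).
$$
The group $S_n$ acts on words by rearranging their letters.

\begin{lemma}\label{lem:words}
For every $m/n$--Dyck path $D$ there are initial positions $p_1,\ldots,p_m$ and an $S_n$--orbit $O\subset[m]^n$ such that $t^\delta\CF(D;t^{-1})=G_O$.
\end{lemma}

\begin{proof}
Let $\Delta=\bigcup_i(b_i+n\BZ_{\ge0})$. We have
$$
b_{i+1}+m=b_i+n(\lambda_i-\lambda_{i+1}),\qquad b_1+m=b_n+n(m-\lambda_1),
$$
and $\lambda_1<m$. Hence $\Delta$ is $m$--invariant, and the sequences $(a_1,\ldots,a_n)$ coming from $\PF_{m/n}(D)$ are exactly the orderings of the weights in which $a$ precedes $a+m$ whenever both are weights.

Let $p_i$ be the least element of $\Delta$ congruent to $i$ modulo $m$. The set of weights is $\Delta\setminus(\Delta+n)$, and $\Delta+n$ is also $m$--invariant. So the weights congruent to $i$ are $p_i,p_i+m,\ldots,p_i+(\mu_i-1)m$ for some $\mu_i\ge0$. Let $O$ be the set of words containing each letter $i$ exactly $\mu_i$ times. Reducing the $a_k$ modulo $m$ gives a bijection $f\mapsto w$ from $\PF_{m/n}(D)$ to $O$, with $a_k(w)=a_k$. In particular, $\ides(f)=\des(w)$.

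Shifting each pair $(i,j)$ in the definition of $\dinv$ by a multiple of $n$, we get
$$
\delta-\dinv(f)=\sum_{k=1}^n\sharp\{x\in\BZ: a_k-m<x<a_k,\ \om(x)\ge k\}.
$$
Now $\{x:\om(x)\ge k\}=\Delta\setminus\{a_1,\ldots,a_{k-1}\}$. In the residue class $j$ modulo $m$, this set consists of the position of bead $j$ just before step $k$ and all larger elements. The interval $(a_k-m,a_k)$ contains one integer of each class $j\ne w_k$ and no others, and that integer lies in the set exactly when $j\in J_k(w)$. Thus $\delta-\dinv(f)=d(w)$.
\end{proof}

\begin{remark}\label{rem:nonneg}
The function $k\mapsto\sharp J_k(w)$ is the parking function $\mathcal{PS}_\om$ of \cite{GMV}, so $\dinv(f)\ge0$. One can also see this directly. The word $w$ translates the set of bead positions by $n$, so the sum of the $i$ smallest positions grows by $in$. Step $k$ adds at most $m$ to this sum, and adds nothing if $\sharp J_k(w)\ge i$. Hence, for each $i\in[m]$, at least $in/m$ of the numbers $\sharp J_k(w)$ are less than $i$. These numbers are therefore the row lengths of an $m/n$--Dyck path, and $d(w)\le\delta$.
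\end{remark}

\begin{example}
The running example of \cite{GM} has $m=7$, $n=5$ and $f=(1,2,0,2,0)$. Here $(a_1,\ldots,a_5)=(3,5,-6,12,1)$, the beads start at $(-6,9,3,4,5,-1,14)$, and $w=35151$. We find $d(w)=2+3+0+5+1=11$, so $\dinv(f)=1$.
\end{example}

\subsection{Frobenius characters}

A sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$ of nonnegative integers with sum $n$ cuts $[n]$ into consecutive \emph{blocks} of sizes $\alpha_1,\alpha_2,\ldots$. Let $S_\alpha\subset S_n$ be the subgroup preserving each block. For a finite-dimensional graded $S_n$--module $V=\bigoplus V_d$, the function $\ch_tV=\sum t^d\ch V_d$ is symmetric and Schur positive, and its monomial coefficients are
\begin{equation}\label{eq:frob}
[z^\alpha]\ch_tV=\sum_d t^d\dim V_d^{S_\alpha}
\end{equation}
by Frobenius reciprocity \cite[I.7]{Mac}.

Call a word $w$ \emph{$\alpha$--sorted} if $a_k(w)<a_{k+1}(w)$ whenever $k$ and $k+1$ lie in the same block. By definition, $Q_S(z)$ is the sum of $z_{i_1}\cdots z_{i_n}$ over all $i_1\le\ldots\le i_n$ with $i_k<i_{k+1}$ for $k\in S$. Therefore
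\begin{equation}\label{eq:coef}
[z^\alpha]\,G_Y=\sum_{w\in Y,\ w\text{ is $\alpha$--sorted}}t^{d(w)}.
\end{equation}

\section{Main construction}\label{sec:main}

In this section the initial positions $p_i\equiv i\pmod m$ are arbitrary, and $m,n$ need not be coprime. Order the words lexicographically by their sequences $(a_1(w),\ldots,a_n(w))$. Thus $v\prec w$ means that $v_k\in J_k(w)$ for the first index $k$ with $v_k\ne w_k$. The \emph{energy} $E(w)$ is the sum of the squares of the final positions of the beads. It is constant on $S_n$--orbits.

\begin{definition}
A set $Y\subset[m]^n$ is \emph{closed} if it is a union of $S_n$--orbits, and the conditions $w\in Y$, $E(v)<E(w)$ imply $v\in Y$.
\end{definition}

Let $R=\BC[x_1,\ldots,x_m]$. We grade $R[y_1,\ldots,y_n]$ by total degree, and let $S_n$ permute the $y_k$. The value $g(w)\in R$ of a polynomial $g$ at a word $w$ is obtained by substituting $y_k=x_{w_k}$ for all $k$. For a union of orbits $Y$, define graded $S_n$--modules
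$$
H(Y)=R[y_1,\ldots,y_n]\big/\{g: g(w)=0\text{ for all }w\in Y\},\qquad
V(Y)=H(Y)\big/(x_1,\ldots,x_m).
$$
We regard the elements of $H(Y)$ as functions $Y\to R$. Finally, put
$$
\pi_w=\prod_{k=1}^n\ \prod_{j\in J_k(w)}(x_{w_k}-x_j).
$$
This is a nonzero element of $R$ of degree $d(w)$. The first lemma constructs the Newton polynomials. For $\alpha=(1^n)$ they are simply $\prod_k\prod_{j\in J_k(w)}(y_k-x_j)$.

\begin{lemma}\label{lem:newton}
For every $\alpha$--sorted word $w$ there is an $S_\alpha$--invariant homogeneous polynomial $N_w$ of degree $d(w)$ such that $N_w(w)=\pi_w$ and $N_w(v)=0$ for all $v\prec w$.
\end{lemma}

\begin{proof}
For a block $B$ and a bead $j$, let $K=\{k\in B: j\in J_k(w)\}$. If $k\in K$ and $k+1\in B$, then bead $j$ does not move at step $k$ and $a_{k+1}(w)>a_k(w)$, so $k+1\in K$. Thus $K$ is a final segment of $B$. Expanding in powers of $u$, put
$$
N_{B,j}=[u^{\sharp K}]\ \frac{\prod_{k\in B}\bigl(1+u(y_k-x_j)\bigr)}{\prod_{k\in B\setminus K}\bigl(1+u(x_{w_k}-x_j)\bigr)}.
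$$
This polynomial is $S_\alpha$--invariant and homogeneous of degree $\sharp K$. If $v$ agrees with $w$ on $B\setminus K$, then the denominator cancels at $v$, and
\begin{equation}\label{eq:value}
N_{B,j}(v)=\prod_{k\in K}(x_{v_k}-x_j).
\end{equation}
Let $N_w=\prod_{B,j}N_{B,j}$. It has degree $d(w)$, and $N_w(w)=\pi_w$ by \eqref{eq:value}. Suppose that $v\prec w$, with first difference at $k$. Take $j=v_k$ and the block $B$ containing $k$. Then $k\in K$, so all of $B\setminus K$ precedes $k$, and \eqref{eq:value} gives $N_{B,j}(v)=0$.
\end{proof}

The second lemma says that interpolation on a closed set needs no denominators.

\begin{lemma}\label{lem:divide}
Let $Y$ be closed and $w\in Y$. If a polynomial $g$ vanishes at all $v\in Y$ with $v\prec w$, then $\pi_w$ divides $g(w)$.
\end{lemma}

\begin{proof}
By unique factorization, it suffices to consider the power of one factor $x_i-x_j$. At each moment, call the rightmost of the two beads $i,j$ the \emph{leader}. Mark a step of $w$ with an opening bracket if the leader jumps, and with a closing bracket if the other bead of the pair jumps. The exponent of $x_i-x_j$ in $\pi_w$ is the number $c$ of opening brackets. Reading from left to right, match each closing bracket with the last bracket that is still open, if there is one. We obtain disjoint sets $C_1,\ldots,C_c\subset[n]$, each consisting of an opening bracket and its partner, if any.

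Whenever $r$ brackets are open, the distance between the two beads exceeds $rm$. Indeed, the distance is always positive, an opening bracket increases it by $m$, and a closing bracket decreases it by $m$ provided it exceeded $m$. In particular, the leader cannot be overtaken while a bracket is open. Hence each matched pair carries one letter $i$ and one letter $j$, and all unmatched opening brackets carry the letter of the final leader, say $i$.

For $T\subset[c]$, let $w^T$ be obtained from $w$ by interchanging the letters $i$ and $j$ at all places of $\bigcup_{s\in T}C_s$. We claim that $g(w^T)=0$ for $T\ne\emptyset$. The first change occurs at an opening bracket, so $w^T\prec w$. It remains to see that $w^T\in Y$. Let $r$ be the number of unmatched opening brackets that were changed. If $r=0$, then $w^T$ is a rearrangement of $w$. If $r>0$, then the final positions $P_i,P_j$ of the two beads are replaced by $P_i-rm$ and $P_j+rm$. Since $P_i-P_j>rm$,
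$$
E(w^T)-E(w)=-2rm(P_i-P_j-rm)<0.
$$
This proves the claim, and therefore
$$
g(w)=\sum_{T\subset[c]}(-1)^{\sharp T}g(w^T).
$$

The right hand side is a finite difference of order $c$. Namely, let $\xi=(x_{w_1},\ldots,x_{w_n})$. Changing the letters in $C_s$ adds $(x_i-x_j)\eta_s$ to $\xi$, for a fixed vector $\eta_s\in\BZ^n$. The polynomial
$$
\sum_{T\subset[c]}(-1)^{\sharp T}\,g\big|_{y=\xi+\sum_{s\in T}\varepsilon_s\eta_s}\ \in R[\varepsilon_1,\ldots,\varepsilon_c]
$$
vanishes when any $\varepsilon_s$ is zero, so it is divisible by $\varepsilon_1\cdots\varepsilon_c$. Setting all $\varepsilon_s=x_i-x_j$ shows that $(x_i-x_j)^c$ divides $g(w)$.
\end{proof}

\begin{proposition}\label{prop:char}
If $Y$ is closed, then $V(Y)$ has dimension $\sharp Y$ and $\ch_tV(Y)=G_Y$.
\end{proposition}

\begin{proof}
Fix $\alpha$. We show that the $N_w$, for $\alpha$--sorted $w\in Y$, form an $R$--basis of $H(Y)^{S_\alpha}$. They are independent by the triangularity in Lemma \ref{lem:newton}. Let $g\in H(Y)^{S_\alpha}$ be nonzero, and let $w$ be the first word of $Y$ with $g(w)\ne0$. Then $w$ is $\alpha$--sorted. Indeed, if $a_k(w)>a_{k+1}(w)$ inside a block, then $w_{k+1}\in J_k(w)$, and swapping $w_k$ with $w_{k+1}$ gives an earlier word of $Y$ with the same value of $g$. By Lemma \ref{lem:divide}, the difference
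$$
g-\frac{g(w)}{\pi_w}N_w
$$
belongs to $H(Y)^{S_\alpha}$. It vanishes at $w$ and at all earlier words of $Y$. Repeating this step, we reach zero.

Averaging over $S_\alpha$ is $R$--linear, so $V(Y)^{S_\alpha}=H(Y)^{S_\alpha}/(x_1,\ldots,x_m)H(Y)^{S_\alpha}$. The same $N_w$ thus give a homogeneous $\BC$--basis of $V(Y)^{S_\alpha}$. The case $\alpha=(1^n)$ yields the dimension, and comparing \eqref{eq:frob} with \eqref{eq:coef} yields the character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the initial positions and the orbit $O$ from Lemma \ref{lem:words}. Let $Y'$ be the set of words whose energy is smaller than that of $O$, and let $Y=Y'\sqcup O$. Both sets are closed. Since $Y'\subset Y$, we have $V(Y)=\BC[y_1,\ldots,y_n]/I$ and $V(Y')=\BC[y_1,\ldots,y_n]/I'$ for homogeneous $S_n$--stable ideals $I\subset I'$. By Proposition \ref{prop:char},
$$
\ch_t(I'/I)=G_Y-G_{Y'}=G_O=t^\delta\CF(D;t^{-1}).
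$$
Hence $\CF(D;t)$ is symmetric and Schur positive. It has no negative powers of $t$ by Remark \ref{rem:nonneg}.
\end{proof}

\begin{remark}
The argument applies to any initial positions and any orbit $O$, and this covers every LLT polynomial indexed by a tuple of rows. To see this, view the points from which bead $i$ jumps as the shifted contents of the boxes of the $i$th row. The words of $O$ are then the standard fillings of the tuple, and their inversions in the sense of \cite{HHLRU} are the pairs $k<l$ with $0<a_k(w)-a_l(w)<m$. A bead $j\in J_k(w)$ either jumps over $a_k(w)$ later, which gives one inversion, or finishes to the left of $a_k(w)$. The number of pairs $(k,j)$ of the second kind depends only on $O$. So $G_O$ is the LLT polynomial of the tuple times a power of $t$. With Lemma \ref{lem:words}, this also recovers the LLT description of $\CF(D;t)$ from \cite{GM}, in inversion form.
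\end{remark}

\section{Example: $m=2$, $n=5$}

We describe the modules behind the example computed in \cite[Section 4]{GM}. Here $\delta=2$, and there is one Dyck path $D_r$ of each area $r=0,1,2$. For $D_1$ the beads start at $p_1=3$, $p_2=0$, and the orbit $O$ consists of five words:
$$
\begin{array}{c|c|c|c}
w&(a_1,\ldots,a_5)&d(w)&\des(w)\\ \hline
22122&(0,2,3,4,6)&1&\emptyset\\
22212&(0,2,4,3,6)&2&\{3\}\\
22221&(0,2,4,6,3)&2&\{4\}\\
21222&(0,3,2,4,6)&2&\{2\}\\
12222&(3,0,2,4,6)&2&\{1\}
\end{array}
$$
Their energy is $89$. The set $Y'$ consists of the ten words with two letters $1$, which have energy $85$.

For $w=12222$ the brackets of Lemma \ref{lem:divide} read \texttt{()))(}, so $C_1=\{1,2\}$ and $C_2=\{5\}$. The words $w^T$ are $12222$, $21222$, $12221$ and $21221$. The last two lie in $Y'$, which shows why the orbit has to be enlarged.

For $\alpha=(5)$ and $w=22122$, Lemma \ref{lem:newton} gives $N_w=e-2x_1-3x_2$, where $e=y_1+\ldots+y_5$. This polynomial vanishes on $Y'$, while $N_w(N_w+x_1-x_2)$ and $(y_k-x_1)(y_k-x_2)$ vanish on $Y$. Moreover, all fifteen words of $Y$ have $d\le2$. Let $A$ be the quotient of $\BC[y_1,\ldots,y_5]$ by the squares $y_k^2$ and all monomials of degree $3$. Comparing dimensions, we get $V(Y')=A/eA$ and $V(Y)=A/e^2A$.

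The other two paths are treated in the same way, and the module attached to $D_r$ is $e^rA/e^{r+1}A$. For $r=0,1,2$ its character is
$$
s_5+ts_{4,1}+t^2s_{3,2},\qquad ts_5+t^2s_{4,1},\qquad t^2s_5,
$$
respectively. Reversing the grading and summing with the weights $q^r$ gives
$$
\CF_{2/5}(q,t)=(q^2+qt+t^2)s_5+(q+t)s_{4,1}+s_{3,2},
$$
in agreement with \cite{GM}.

\end{document}
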